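\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wSL}{\widetilde{\mathrm{SL}}_2}
\newcommand{\wI}{\widetilde{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FJ}{\mathrm{FJ}}

\title[Fourier coefficients of Gan--Gurevich lifts]
{On the Fourier coefficients of Gan--Gurevich lifts\\ at reducible binary cubic forms}
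\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yamauchi expressed the Fourier coefficients of a Gan--Gurevich lift on $G_2$, at reducible binary cubic forms, through those of a modular form of half-integral weight. We give a short proof of their formula for every weight $k\ge 2$ and every newform without supercuspidal components. The $p$-adic integrals in the proof have compact support, and no archimedean integral is evaluated. The constant in the formula turns out not to depend on the cubic form. We do not prove their assertion that it is always non-zero. We give an exact criterion instead, and explain why the constant is expected to vanish for some newforms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The Fourier coefficients of an Ikeda lift are governed by a modular form of half-integral weight \cite{Ik,IY}. The split group $G_2$ has no holomorphic forms, but its quaternionic modular forms have Fourier coefficients indexed by binary cubic forms \cite{GGS,PoFE}. An elliptic newform $f$ of weight $2k$ is expected to lift to such a form of weight $k$, and Gan and Gurevich \cite{GG} constructed a lift when $L(k,f)\ne0$. Gross conjectured that the squares of the coefficients of the lift are central values of cubic twists of $f$. The dihedral case is treated in \cite{BHLS}. At reducible cubic forms, Pollack \cite{Po-exc} matched the coefficients of the lift of $\Delta$ with those of the Shimura correspondent of $\Delta$. Kim and Yamauchi \cite{KY} extended this to newforms without supercuspidal components, assuming that the lift exists. In this paper we give a simpler proof of their formula.

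We begin with the notation. Let $f$ be a newform of weight $2k\ge4$ with trivial character, and suppose that the associated representation $\pi=\otimes'_v\pi_v$ has no supercuspidal component. There is then a finite set $\Sigma$ of primes such that
\begin{enumerate}
\item for $p\notin\Sigma$, $\pi_p=\pi(\mu_p,\mu_p^{-1})$ with $\mu_p$ unitary, and we put $\nu_p=\mu_p$;
\item for $p\in\Sigma$, $\pi_p=\mathrm{St}_p\otimes\mu_p$ with $\mu_p^2=1$, and we put $\nu_p=\mu_p|\cdot|_p^{1/2}$.
\end{enumerate}
Write $\mu_\f=\prod_p\nu_p$ and $\Sigma_0=\{p\in\Sigma\mid\mu_p=1\}$. Let $P=MN$ be the Heisenberg parabolic subgroup of $G_2$, let $Q=LU$ be the other standard maximal parabolic subgroup, and let $Z_U$ be the center of $U$. Put
$$I_p=\mathrm{Ind}_{P(\Q_p)}^{G_2(\Q_p)}\nu_p\circ\det\qquad\text{(normalized induction)}.$$
Set $\Pi_p=I_p$ for $p\notin\Sigma$. For $p\in\Sigma$, let $\Pi_p$ be any non-zero subrepresentation of $I_p$; the choice in \cite{KY} is one of these. Let $\Pi_\infty$ be the space of smooth vectors in the quaternionic discrete series $D_k$, and put $\Pi(f)=\otimes'_v\Pi_v$. As in \cite{KY}, we assume that we are given
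\begin{equation}\label{assump}
\text{a non-zero intertwining map }\ \Pi(f)\longrightarrow\mathcal{A}_{\rm cusp}(G_2),\quad \phi\mapsto F(\ast;\phi).
\end{equation}
Cuspidality is automatic here (Remark \ref{cusp}).

The characters $\psi_w$ of $N(\Q)\bs N(\A)$ are indexed by binary cubic forms $w\in W(\Q)=\Q^4$, on which $M(\Q)$ acts from the right. Let $q(w)$ be the quartic invariant \eqref{q}. For $q(w)<0$ we define in Section \ref{DWF} a $\psi_w$-equivariant functional $\Lambda_w=\otimes_v\Lambda_{w,v}$ on $\Pi(f)$, whose finite components are normalized Jacquet integrals. The following is \cite[Theorem 1.1]{KY}; the root data are as in Section \ref{pre}.

\begin{thm}\label{exp}
Assume \eqref{assump}. There are complex numbers $C_w$, for $w\in W(\Q)$ with $q(w)<0$, such that for all $\phi\in\Pi(f)$ and $g\in G_2(\A)$,
\begin{align*}
F(g;\phi)&=\sum_{s\in\Q}F_{(s,0)}(g;\phi)+\sum_{\gamma\in w_\beta X_\beta(\Q)}\ \sum_{s\in\Q^\times}F_{(s,0)}(\gamma g;\phi),\\
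F_{(s,0)}(g;\phi)&=\sum_{w=(a_1,a_2,a_3,s),\ q(w)<0}C_w\,\Lambda_w(g\phi).
\end{align*}
In particular, the numbers $C_w$ determine $F$.
\end{thm}

We put $C_w=0$ when $\Lambda_w$ vanishes on $\Pi(f)$, which makes $C_w$ unique. Let $E_w$ be the \'etale cubic algebra of $w$. If $q(w)<0$ and $E_w$ is not a field, then
\begin{equation}\label{red}
w=(t,0,\tfrac S3,0)\cdot m,\qquad t\in\Q_{<0},\ S\in\Q_{>0},\ m\in M(\Q).
\end{equation}
Let $c_t$, for $t\in\Q_{<0}$, be the Fourier coefficients of the Shimura correspondent of $f$, as defined in Section \ref{Sh}. They are determined up to a common scalar.

\begin{thm}\label{main}
Assume \eqref{assump}. There is a constant $C$, independent of $t$, $S$ and $m$, such that for every $w$ as in \eqref{red},
$$C_w=C\,\sgn(\det m)^k\,\mu_\f(\det m)^{-1}\mu_\f(S)^{-1}c_{tS}.$$
If the $c_t$ are not all zero, then $C\neq0$ if and only if the constant term of $F$ along $Z_U$ is not identically zero.
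\end{thm}

For even $k$, which is the case considered in \cite{KY}, this is the formula of their main theorem. We find in addition that their constant $C(S)$ is independent of $S$. When $C\ne0$, one can rescale $F$ so that $C=1$.

\begin{cor}\label{maincor}
Assume \eqref{assump}.
\begin{enumerate}
\item If $\ve(\frac12,\pi)\ne(-1)^{|\Sigma_0|}$, then $C_w=0$ for every $w$ as in \eqref{red}.
\item Suppose that $\Sigma_0=\emptyset$ and $E_w\simeq\Q^3$. Then $C_w\ne0$ if and only if $L(k,f)\ne0$ and the constant term of $F$ along $Z_U$ is not identically zero.
\end{enumerate}
\end{cor}

\begin{remark}\label{short}
In one respect Theorem \ref{main} says less than \cite{KY}, where the constant is asserted to be non-zero for every $F$. We do not prove that assertion, and we do not think that \cite{KY} proves it. In Section 10 there, the global Fourier--Jacobi coefficient is taken to be non-zero because certain local maps are surjective. That does not exclude the vanishing of all the global numbers $C_w$ with $w$ as in \eqref{red}. The following points show that the difficulty is real.
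\begin{enumerate}
\item[(a)] Let $f=\Delta\otimes\chi_{-4}$. Then $k=6$, $\Sigma=\emptyset$ and $\ve(\frac12,\pi)=-1$. The multiplicity formula conjectured in \cite[Section 11.2]{KY} provides a non-zero $F$. By Corollary \ref{maincor}(1), its Fourier--Jacobi coefficients all vanish.
\item[(b)] If $E_w=\Q\times K$, the $L$-value in Gross's conjecture is $L(k,f)L(k,f\otimes\chi_K)$. One therefore expects $C=0$ whenever $L(k,f)=0$, even if the $c_t$ are not all zero. Quaternionic cusp forms with no non-zero reducible coefficient do exist, in weights $9$ and $11$ \cite[Theorem 1.2]{Po-comp}.
\item[(c)] If the $c_t$ are not all zero, then $C$ is linear in $F$. The assertion would thus imply multiplicity at most one for $\Pi(f)$, which is part of the conjecture mentioned in (a).
\end{enumerate}
For $f=\Delta$, the non-vanishing follows from \cite{Po-exc}.
\end{remark}

Like \cite{KY}, which follows \cite{Ik,IY}, we take a Fourier--Jacobi coefficient of $F$ along $U$. The proof in \cite{KY} then needs the analytic continuation of the local integrals, a study of the constituents of a real degenerate principal series, and a calculation with $K$-types showing that the coefficient is antiholomorphic of weight $k+\frac12$. Pollack \cite[Section 5]{Po-aut} obtains the corresponding archimedean statement from his explicit Whittaker functions. Two observations make all of this unnecessary.

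First, the archimedean integral need not be known. The relevant real characters form one orbit under a torus, so every term of the Fourier--Jacobi coefficient involves a translate of the same unknown function. The coefficient is bounded and cuspidal, and by Waldspurger's theorem its finite components already place it in one irreducible representation. The unknown function then only contributes to $C$.

Second, an averaging lemma moves every $p$-adic section into an open orbit. The local comparison becomes an application of Fubini's theorem, the same at all primes. The lemma also gives the local uniqueness needed for Theorem \ref{exp}.

Several ingredients are not new. The averaging lemma is an instance of the Bruhat argument of Karel \cite{Ka} and Casselman--Shalika \cite{CS}. The local Fourier--Jacobi map is due to Savin \cite{Sa} and to \cite{KY}, and Proposition \ref{local} corresponds to \cite[Lemma 8.3]{KY}. The unfolding \eqref{unfold} appears in \cite[Section 8.3]{KY} and \cite[Section 5]{Po-aut}. We prove all of these, and we use no result of \cite{KY}. Apart from standard facts, we quote the unramified value \eqref{unr}, the archimedean results of Section \ref{arch}, and Waldspurger's theory.

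The paper is arranged as follows. Section \ref{pre} fixes the notation for $G_2$, and Section \ref{DWF} defines the local functionals. Theorem \ref{exp} is proved in Section \ref{FE}. Section \ref{FJ} computes the Fourier--Jacobi coefficient, Section \ref{Sh} recalls the Shimura correspondence, and Section \ref{Pf} completes the proof of Theorem \ref{main}.

\section{Preliminaries on $G_2$}\label{pre}

Let $\alpha$ and $\beta$ be the short and long simple roots, and let $T$ be the maximal torus. For a root $\gamma$ we have the root group $X_\gamma=\{x_\gamma(\ast)\}$, the coroot $h_\gamma$, and the Weyl element $w_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$. Our signs are those of \cite[Section 2]{KY}. Let $\psi$ be the character of $\Q\bs\A$ with $\psi_\infty(x)=e^{2\pi\sqrt{-1}x}$. Root groups carry the self-dual measures, and $[H]$ stands for $H(\Q)\bs H(\A)$.

\subsection{The Heisenberg parabolic subgroup}
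We have $M\simeq\GL_2$ and $X_\alpha\subset M$. The character $\det$ restricts to $3\alpha+2\beta$ on $T$, and $\delta_P=|\det|^3$. The center of $N$ is $Z_N=X_{3\alpha+2\beta}$. For $w=(a_1,a_2,a_3,a_4)$ and
$$n\in x_\beta(x_1)x_{\alpha+\beta}(x_2)x_{2\alpha+\beta}(x_3)x_{3\alpha+\beta}(x_4)Z_N,$$
put $\psi_w(n)=\psi(a_1x_1+3a_2x_2+3a_3x_3+a_4x_4)$. Define $w\cdot m$ by $\psi_{w\cdot m}(n)=\psi_w(mnm^{-1})$. On the cubic form $a_1u^3+3a_2u^2v+3a_3uv^2+a_4v^3$ this is the action by linear substitutions, twisted by $\det^{-1}$, and $x_\alpha(x)$ acts by $v\mapsto v-xu$. The invariant
\begin{equation}\label{q}
q(w)=a_1^2a_4^2-6a_1a_2a_3a_4+4a_1a_3^3+4a_2^3a_4-3a_2^2a_3^2
\end{equation}
satisfies $q(w\cdot m)=\det(m)^2q(w)$. It is negative exactly when the cubic has three distinct real roots. If such a cubic has a rational root, we can move it so that $a_4=0$, then make $a_2=0$ by using $X_\alpha$, and then change the sign if necessary. This gives \eqref{red}. We put
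$$w(t)=(t,0,\tfrac13,0),\qquad \chi=\psi_{w(0)},$$
so that $q(w(t))=\frac{4t}{27}$ and $\chi(n)=\psi(x_3)$.

Let $\iota\in G_2(\Z)$ represent the reflection in $3\alpha+2\beta$. It normalizes $M$ and $X_\alpha$ and inverts $\det$. The double cosets $P\iota P=P\iota N$ and $P\iota Q$ are open.

\subsection{The parabolic subgroup $Q$ and the Weil representation}
We identify $[L,L]$ with $\SL_2$ so that $x_\beta(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Put
$$Z_U=X_{3\alpha+\beta}X_{3\alpha+2\beta},\qquad U_1=X_{2\alpha+\beta}Z_U,\qquad U'=X_{\alpha+\beta}U_1.$$
Then $U=U'X_\alpha$ and $N=X_\beta U'$, and
$$\psi_{w(t)}(x_\beta(b)u')=\psi(tb)\chi(u')\qquad(u'\in U').$$
The quotient $U/Z_U$ is a Heisenberg group with center $U_1/Z_U$. The group $Q$ acts on this center by scalars, and $\SL_2\ltimes U$ acts on it trivially.

Let $\wSL$ be the metaplectic double cover. Root groups lift to it uniquely, and hence so does the product defining $w_\beta$. Let $\omega$ be the Weil representation of $\wSL(\Q_v)\ltimes U(\Q_v)$ on $\cS(\Q_v)$ on which $U_1$ acts by $\chi$. It satisfies
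\begin{equation}\label{weil}
\begin{aligned}
\omega(x_\alpha(x))\Phi(y)&=\Phi(x+y),&\qquad \omega(n)\Phi(0)&=\chi(n)\Phi(0)\quad(n\in N),\\
\omega(\tilde a)\Phi(y)&=\gamma_\psi(\tilde a)|a|^{1/2}\Phi(ay),& \omega(w_\beta)\Phi(0)&=e_v\int_{\Q_v}\Phi(x)\,dx.
\end{aligned}
\end{equation}
Here $\tilde a$ is a lift of $h_\beta(a)$, $\gamma_\psi$ is a genuine unitary character, and $e_v$ is a non-zero constant. In particular $\omega(x_\beta(b))\Phi(y)=\psi(by^2)\Phi(y)$. For real $t<0$, let $a_t$ be the lift of $h_\beta(|t|^{1/2})$ to the identity component of the covering torus in $\wSL(\R)$. Then $\gamma_\psi(a_t)=1$.

\section{Degenerate Whittaker functionals}\label{DWF}

\subsection{The non-archimedean case}
Fix a prime $p$, and identify groups with their $\Q_p$-points. Given a character $\xi$ of a unipotent group $R$, a compact open subgroup $R_0\subset R$ and $\phi\in I_p$, put
$$\phi_{R_0}=\vol(R_0)^{-1}\int_{R_0}\overline{\xi(r)}\;r\phi\;dr .$$
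Note that $(\phi_{R_0})_{R_1}=\phi_{R_1}$ when $R_0\subset R_1$.

\begin{lem}\label{support}
Let $(H,R,\xi)$ be either $(P,N,\psi_w)$ with $q(w)\ne0$, or $(Q,U_1,\chi)$. For every $\phi\in I_p$, the function $\phi_{R_0}$ is supported in $P\iota H$ for all sufficiently large $R_0$.
\end{lem}

\begin{proof}
Let $s$ be a Weyl element and put $\delta=s^{-1}(3\alpha+2\beta)$. Then $X_\gamma\subset s^{-1}Ps$ if and only if $(\gamma,\delta)\ge0$. The double cosets $PsH$ correspond to the orbits of the long root $\delta$ under the Weyl group of the Levi factor of $H$. Let $O=PsH$ be one that is not open.

If $H=P$, we may take $\delta\in\{3\alpha+2\beta,\ \beta,\ -3\alpha-\beta\}$, so that $X_\beta X_{\alpha+\beta}\subset s^{-1}Ps$. No $P$-conjugate of $\psi_w$ is trivial on this group, because $q(0,0,a_3,a_4)=0$. If $H=Q$, we may take $\delta\in\{3\alpha+2\beta,\ \beta\}$, so that $X_{2\alpha+\beta}\subset s^{-1}Ps$. No $Q$-conjugate of $\chi$ is trivial on this group. In both cases,
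\begin{equation}\label{nontriv}
\text{for each $h\in H$ there is $r\in R\cap s^{-1}Ps$ with $\xi(h^{-1}rh)\neq1$.}
\end{equation}

Averaging preserves vanishing on any double coset. By induction on $\dim O$, it is enough to show that if $\phi$ vanishes on $\overline O\setminus O$, then $\phi_{R_0}$ vanishes on $O$ for large $R_0$. The support of $\phi$ in $O$ is then contained in $PsK$ for a compact set $K\subset H$. By compactness, finitely many elements $r$ serve in \eqref{nontriv} for all $h\in K$. Let $R_0$ contain $h^{-1}rh$ for these $r$ and all $h\in K$. Since $srs^{-1}$ is a unipotent element of $P$, we have
$$\phi_{R_0}(sh)=\phi_{R_0}(srh)=\xi(h^{-1}rh)\,\phi_{R_0}(sh)\qquad(h\in K).$$
Hence $\phi_{R_0}$ vanishes on $PsKR_0$, and this set contains its support in $O$.
\end{proof}

\begin{cor}\label{jacquet}
Let $q(w)\neq0$. The integral
$$J_w(\phi)=\int_{N_1}\phi(\iota n)\overline{\psi_w(n)}\,dn$$
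takes the same value for all sufficiently large compact open subgroups $N_1\subset N$. For every subrepresentation $\Pi\subset I_p$, the restriction of $J_w$ spans $\mathrm{Hom}_N(\Pi,\psi_w)$.
\end{cor}

\begin{proof}
Choose $N_0$ so that $\phi_{N_0}$ is supported in $P\iota N$. Its support is compact modulo $P$, so it lies in $P\iota N_1$ for all large $N_1\supset N_0$. For such $N_1$ the integral equals $\int_N\phi_{N_0}(\iota n)\overline{\psi_w(n)}dn$, which proves the first claim. Moreover $\phi_{N_1}$ is supported in $P\iota N_1$, so it is determined by $\phi_{N_1}(\iota)=\vol(N_1)^{-1}J_w(\phi)$. Thus, if $\phi\in\Pi$ and $J_w(\phi)=0$, then $\phi_{N_1}=0$, and every element of $\mathrm{Hom}_N(\Pi,\psi_w)$ kills $\phi$.
\end{proof}

This stable integral is the usual holomorphic continuation of the Jacquet integral \cite{Ka}. Writing $\nu=\nu_p$, we normalize it by
\begin{equation}\label{norm}
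\Lambda_{w,p}=|q(w)|_p^{3/4}\,
\frac{L(\frac12,\nu)L(\frac32,\nu)L(1,\nu^2)L(\frac32,\nu^3)}{L(\frac12,\nu\circ N_{E_w/\Q_p})}\,J_w .
\end{equation}
All the $L$-values are finite, since $|\nu(p)|\le1$. Let $\phi_p^0$ be the spherical vector with $\phi_p^0(1)=1$. By \cite[Theorem 2.4]{JR} and \cite[Theorem 1.1]{Xi}, for each $w\in W(\Q)$ with $q(w)\ne0$,
\begin{equation}\label{unr}
\Lambda_{w,p}(\phi_p^0)=1\quad\text{for almost all $p$.}
\end{equation}
The substitution $n\mapsto mnm^{-1}$ gives $J_w(m\phi)=\nu(\det m)^{-1}|\det m|^{3/2}J_{w\cdot m}(\phi)$, and so
\begin{equation}\label{trp}
\Lambda_{w,p}(m\phi)=\nu_p(\det m)^{-1}\Lambda_{w\cdot m,p}(\phi)\qquad(m\in M).
\end{equation}

\subsection{The archimedean case}\label{arch}
The space of continuous $\psi_w$-equivariant functionals on $\Pi_\infty$ has dimension one if $q(w)<0$, and is zero if $q(w)>0$ (\cite{Wa}; see \cite[Proposition 6.1]{GGS}). For a quaternionic cusp form, the Fourier coefficients with $q(w)=0$ vanish \cite[Corollary 1.2.3]{PoFE}.

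Pollack's generalized Whittaker functions \cite{PoFE} satisfy
$$\mathcal W_w(mg)=\det(m)^k|\det m|\,\mathcal W_{w\cdot m}(g).$$
For $q(w)<0$, let $\Lambda_{w,\infty}$ be the functional that gives $|q(w)|^{(k+1)/2}\mathcal W_w$ on the minimal $K$-type. Then
\begin{equation}\label{trinf}
\Lambda_{w,\infty}(m\phi)=\sgn(\det m)^k\Lambda_{w\cdot m,\infty}(\phi)\qquad(m\in M(\R)).
\end{equation}
The real $w$ with $q(w)<0$ form one orbit, so \eqref{trinf} determines this family of functionals up to a common scalar.

\begin{remark}\label{dict}
In the notation of \cite{KY}, our $\psi_w$ is $\psi_{\mathrm{Ad}(w_\alpha)w}$ and our $w\cdot m$ is $\det(m')^2\rho_3(m'^{-1})w$. This is the action in their transformation law for the coefficients, and we read $\mathrm{Ad}(m'^{-1})$ in their main theorem accordingly. Their archimedean functionals satisfy \eqref{trinf}, so our $C_w$ are their $C_w^{\mu_\f}(F_f)$ up to a common scalar. In \eqref{norm} and \eqref{lam} we have supplied the powers of $\nu$ and the quadratic character that are missing from their $L$-factors. These are needed for almost all local factors to equal $1$.
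\end{remark}

\section{Fourier expansion of the lift: Proof of Theorem \ref{exp}}\label{FE}

Put $F_w(g;\phi)=\int_{[N]}F(ng;\phi)\overline{\psi_w(n)}dn$. By Section \ref{arch}, $F_w=0$ unless $q(w)<0$. In that case $\phi\mapsto F_w(1;\phi)$ is a $\psi_w$-equivariant functional on $\Pi(f)$. Local uniqueness (Corollary \ref{jacquet} and Section \ref{arch}) together with \eqref{unr} gives
\begin{equation}\label{Fw}
F_w(g;\phi)=C_w\Lambda_w(g\phi)
\end{equation}
for some $C_w\in\C$.

Now expand $F$ along $Z_U$. Let $F_{(s,0)}$ be the term for the character that is trivial on $Z_N$ and sends $x_{3\alpha+\beta}(x)$ to $\psi(sx)$. Expanding this term along $N/Z_N$ gives $F_{(s,0)}=\sum_{a_4=s}F_w$. The group $\SL_2(\Q)$ acts on $Z_U(\Q)\simeq\Q^2$ by the standard representation, and $\{1\}\cup w_\beta X_\beta(\Q)$ represents the cosets of its Borel subgroup. Hence each remaining term is $F_{(s,0)}(\gamma g)$ for a unique pair $(s,\gamma)\in\Q^\times\times w_\beta X_\beta(\Q)$. This proves Theorem \ref{exp}. \qed

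\medskip
For $m\in M(\Q)$ we have $F_w(mg;\phi)=F_{w\cdot m}(g;\phi)$. So \eqref{trp}, \eqref{trinf} and \eqref{Fw} give
\begin{equation}\label{trC}
C_{w\cdot m}=\sgn(\det m)^k\mu_\f(\det m)^{-1}C_w .
\end{equation}

\begin{remark}\label{cusp}
Any intertwining map from $\Pi(f)$ to automorphic forms has cuspidal image. Suppose that its constant term along $H\in\{P,Q\}$ is non-zero. The center of the Levi factor acts locally finitely on constant terms. This produces a Hecke character $\xi$ such that $\xi_v$ is a normalized exponent of $\Pi_v$ along $H$ for every $v$. Write $|\xi|=\delta_H^e$. As $D_k$ is square-integrable, Casselman's criterion gives $e>0$. For $p\notin\Sigma$, the geometric lemma shows that each exponent of $I_p$ along the Borel subgroup has real part $-\gamma/2$, with $\gamma$ a positive short root. This gives $e\le0$, a contradiction.
\end{remark}

\section{Fourier--Jacobi coefficients along $U$}\label{FJ}

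\subsection{The non-archimedean case}
Let $\wI_p$ be the space of smooth functions $\varphi$ on $\wSL(\Q_p)$ with
$$\varphi(x_\beta(b)\tilde ah)=\overline{\gamma_\psi(\tilde a)}\,\nu_p(a)|a|\,\varphi(h).$$
This is the principal series attached to $\nu_p$ and $\overline\psi$. For $t\in\Q_p^\times$, let $\kappa_t$ be the character of $\Q_p^\times$ attached to $\Q_p(\sqrt{-t})$, and put
\begin{equation}\label{lam}
\begin{aligned}
j_t(\varphi)&=\int_{p^{-n}\Z_p}\varphi(w_\beta x_\beta(b))\overline{\psi(tb)}\,db\qquad(n\gg0),\\
\lambda_{t,p}&=|t|_p^{1/2}\frac{L(1,\nu_p^2)}{L(\frac12,\nu_p\kappa_t)}\,j_t .
\end{aligned}
\end{equation}
We recall two standard facts \cite{Wal80,IY}. The functional $\lambda_{t,p}$ spans the $\psi(t\ast)$-Whittaker functionals on any subrepresentation of $\wI_p$. For $t\in\Q^\times$ and almost all $p$, it takes the value $1$ on the spherical vector $\varphi_p^0$ with $\varphi_p^0(1)=1$.

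\begin{prop}\label{local}
There is an $\wSL(\Q_p)$-equivariant map $\cB_p:I_p\times\cS(\Q_p)\to\wI_p$, linear in $\phi$ and conjugate-linear in $\Phi$, such that for all $t\in\Q_p^\times$,
\begin{equation}\label{key}
\int_{\Q_p}\Lambda_{w(t),p}(x_\alpha(x)\phi)\,\overline{\Phi(x)}\,dx=|t|_p^{1/4}\,\lambda_{t,p}(\cB_p(\phi,\Phi)).
\end{equation}
For almost all $p$, we have $\cB_p(\phi_p^0,\mathbf 1_{\Z_p})=\varphi_p^0$.
\end{prop}

\begin{proof}
Put $\eta=\iota w_\beta^{-1}$ and $Y=X_{\alpha+\beta}$. The element $\eta$ sends $\beta$ to $3\alpha+\beta$ and $\alpha+\beta$ to $\alpha$. It sends $-\beta$ and the other four roots of $U$ to negatives of roots of $N$. Hence $Q\cap\eta^{-1}P\eta=TX_\beta Y$, and $P\bs P\iota Q$ is fibered over $\mathbb P^1$ with fiber $Y\bs U$.

Suppose first that $\phi$ is supported in $P\iota Q$. Define
$$\cB(\phi,\Phi)(h)=\int_{Y\bs U}\phi(\eta uh)\,\overline{\omega(uh)\Phi(0)}\,du .$$
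The integrand has compact support, and $\cB$ is equivariant under $\wSL$ and invariant under $U$. To see that $\cB(\phi,\Phi)\in\wI_p$, move $x_\beta(b)\tilde a$ to the left of $u$. The function $\phi$ contributes $\nu_p(a)|a|^{3/2}$, the Weil representation contributes $\overline{\gamma_\psi(\tilde a)}|a|^{1/2}$, and the measure on $Y\bs U$ contributes $|a|^{-1}$. The product is the required character.

Conjugation by $w_\beta$ exchanges $Y$ and $X_\alpha$, and $\phi(\iota x_\alpha(x)g)=\phi(\iota g)$. So \eqref{weil} gives
\begin{align*}
\cB(\phi,\Phi)(w_\beta)&=\int_{X_\alpha\bs U}\phi(\iota u)\,\overline{\omega(w_\beta u)\Phi(0)}\,du\\
&=\overline{e_p}\int_U\phi(\iota u)\,\overline{\omega(u)\Phi(0)}\,du,
\end{align*}
again with a compactly supported integrand. Apply this to the translates of $\phi$ and $\Phi$ by $x_\beta(b)$, conjugate $u$ by $x_\beta(b)$, and write $u=u'x_\alpha(x)$. We get
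$$\cB(\phi,\Phi)(w_\beta x_\beta(b))=\overline{e_p}\int_{\Q_p}\overline{\Phi(x)}\int_{U'}\phi(\iota x_\beta(b)u'x_\alpha(x))\,\overline{\chi(u')}\,du'\,dx .$$
Multiply by $\overline{\psi(tb)}$ and integrate over $b\in p^{-n}\Z_p$. Only finitely many vectors $x_\alpha(x)\phi$ occur. For each of them we are integrating a compactly supported function against $\overline{\psi_{w(t)}}$ over the subgroup $x_\beta(p^{-n}\Z_p)U'$ of $N$. This subgroup is an increasing union of compact open subgroups, and it contains any given compact subset of $N$ when $n$ is large. By Corollary \ref{jacquet},
\begin{equation}\label{raw}
j_t(\cB(\phi,\Phi))=\overline{e_p}\int_{\Q_p}J_{w(t)}(x_\alpha(x)\phi)\,\overline{\Phi(x)}\,dx .
\end{equation}

For general $\phi$, put $\cB(\phi,\Phi)=\cB(\phi_{R_0},\Phi)$ with $R_0\subset U_1$ large, as Lemma \ref{support} allows. On sections supported in $P\iota Q$, invariance under $U$ gives $\cB(r\phi,\Phi)=\chi(r)\cB(\phi,\Phi)$ for $r\in U_1$. So the definition is independent of $R_0$. The extended map is equivariant, because $\SL_2$ normalizes $U_1$ and fixes $\chi|_{U_1}$. The same is true of $X_\alpha$, and $\psi_{w(t)}=\chi$ on $U_1$, so the right side of \eqref{raw} is unchanged when $\phi$ is replaced by $\phi_{R_0}$. Thus \eqref{raw} holds for all $\phi$.

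Since $E_{w(t)}=\Q_p\times\Q_p[X]/(X^2+t)$, the denominator in \eqref{norm} is equal to $L(\frac12,\nu_p)^2L(\frac12,\nu_p\kappa_t)$. Hence
$$\Lambda_{w(t),p}=d_p\,|t|_p^{3/4}\frac{L(1,\nu_p^2)}{L(\frac12,\nu_p\kappa_t)}\,J_{w(t)}$$
with $d_p\ne0$ independent of $t$, and $\cB_p=(d_p/\overline{e_p})\,\cB$ satisfies \eqref{key}. For almost all $p$, the vector $\cB_p(\phi_p^0,\mathbf 1_{\Z_p})$ is spherical by equivariance. It equals $\varphi_p^0$ by \eqref{key} for $t=-1$ and \eqref{unr}.
\end{proof}

\subsection{The global case}
Let $\tau_p\subset\wI_p$ be the subrepresentation spanned by $\cB_p(\Pi_p,\cS(\Q_p))$. Put $\tau=\otimes'_p\tau_p$ and $\lambda_t=\otimes_p\lambda_{t,p}$. For $\phi_\infty\in\Pi_\infty$, $\Phi_\infty\in\cS(\R)$ and $t<0$, put
$$B_t(h)=\int_\R\Lambda_{w(t),\infty}(x_\alpha(x)h\phi_\infty)\,\overline{\omega(h)\Phi_\infty(x)}\,dx\qquad(h\in\wSL(\R)).$$
This converges, since the first factor has moderate growth. Write $B=B_{-1}$. We fix $\phi_\infty$ with $\Lambda_{w(-1),\infty}(\phi_\infty)\ne0$, and we take for $\Phi_\infty$ a bump function near $0$, so that $B(1)\neq0$.

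We have $w(-1)\cdot a_t=w(t)$ and $x_\alpha(x)a_t=a_tx_\alpha(|t|^{1/2}x)$. So \eqref{trinf}, \eqref{weil} and the substitution $x\mapsto|t|^{-1/2}x$ give
\begin{equation}\label{scale}
B_t(h)=|t|^{1/4}B(a_th).
\end{equation}
Nothing more about $B$ will be needed. Let $L^2_{\rm cusp}$ be the space of genuine cuspidal $L^2$-functions on $\SL_2(\Q)\bs\wSL(\A)$.

\begin{prop}\label{global}
For every $\varphi\in\tau$, the series
$$\cF_\varphi(h_\f h_\infty)=\sum_{t\in\Q_{<0}}C_{w(t)}\,\lambda_t(h_\f\varphi)\,B(a_th_\infty)$$
is the Fourier expansion of a smooth vector of $L^2_{\rm cusp}$. If $C_{w(t)}\ne0$, then $\lambda_t$ is non-zero on $\tau$.
\end{prop}

\begin{proof}
We may assume that $\varphi=\otimes_p\cB_p(\phi_p,\Phi_p)$. Put $\phi=\otimes_v\phi_v$ and $\Phi=\otimes_v\Phi_v$, and define
$$\Theta(g)=\sum_{\xi\in\Q}\omega(g)\Phi(\xi),\qquad
\FJ(h)=\int_{[U]}F(uh;\phi)\,\overline{\Theta(uh)}\,du .$$
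The function $\FJ$ is genuine and left $\SL_2(\Q)$-invariant. The cusp form $F(\ast;\phi)$ is bounded, and Parseval's identity gives $\int_{[U]}|\Theta(uh)|^2du=\|\omega(h)\Phi\|^2=\|\Phi\|^2$. So $\FJ$ is bounded. Its derivatives are finite sums of integrals of the same kind, so it is a smooth vector of $L^2$.

Put $F'(g)=\int_{[U']}F(u'g;\phi)\overline{\chi(u')}du'$. Since $\Theta(g)=\sum_\xi\omega(x_\alpha(\xi)g)\Phi(0)$, unfolding gives
$$\FJ(h)=\int_\A F'(x_\alpha(x)h)\,\overline{\omega(x_\alpha(x)h)\Phi(0)}\,dx .$$
The function $F'(g)\overline{\omega(g)\Phi(0)}$ is left $U'(\A)$-invariant, and $X_\alpha$ commutes with $X_\beta$ modulo $U'$. After replacing $h$ by $x_\beta(b)h$ we may therefore move $x_\beta(b)$ to the left, and we obtain
\begin{equation}\label{unfold}
\int_{\Q\bs\A}\FJ(x_\beta(b)h)\overline{\psi(tb)}\,db
=\int_\A F_{w(t)}(x_\alpha(x)h;\phi)\,\overline{\omega(h)\Phi(x)}\,dx .
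\end{equation}
This vanishes for $t\ge0$, because then $q(w(t))\ge0$. In particular $\FJ$ is cuspidal. For $t<0$, by \eqref{Fw}, \eqref{key} and \eqref{scale}, it equals
$$C_{w(t)}\Big(\prod_{v\le\infty}|t|_v^{1/4}\Big)\lambda_t(h_\f\varphi)\,B(a_th_\infty).$$
By the product formula, $\FJ=\cF_\varphi$.

If $C_{w(t)}\ne0$, then $\Lambda_{w(t),p}$ is non-zero on $\Pi_p$ for every $p$, by our convention. Taking $\Phi$ with small support in \eqref{key}, we see that $\lambda_{t,p}$ is non-zero on $\tau_p$.
\end{proof}

\section{The Shimura correspondence}\label{Sh}

We recall Waldspurger's theorem \cite{Wal80,Wal91} for the additive character $\overline\psi$; see also \cite{GI}. To $\pi_v$ is attached a packet of genuine representations of $\wSL(\Q_v)$. It is $\{\sigma_v^+,\sigma_v^-\}$ if $\pi_v$ is square-integrable and $\{\sigma_v^+\}$ otherwise, where $\sigma_v^+$ is the $\overline\psi$-generic member. The irreducible constituents of $L^2_{\rm cusp}$ whose component at $p$ is $\sigma_p^+$ for almost all $p$ are exactly the representations $\otimes'_v\sigma_v^{\epsilon_v}$ with $\prod_v\epsilon_v=\ve(\frac12,\pi)$. Each of them occurs once. In our situation the packets are as follows.
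\begin{enumerate}
\item If $p\notin\Sigma$, then $\sigma_p:=\wI_p$ is irreducible and equals $\sigma_p^+$.
\item If $p\in\Sigma$, then $\wI_p$ has length two. Its only irreducible subrepresentation is a special representation $\sigma_p$, and its only irreducible quotient is an even Weil representation. The packet consists of $\sigma_p$ and a supercuspidal representation, and $\sigma_p=\sigma_p^+$ if and only if $\mu_p\ne1$.
\item The representations $\sigma_\infty^+$ and $\sigma_\infty^-$ are respectively the antiholomorphic and the holomorphic discrete series of weight $k+\frac12$.
\end{enumerate}

\begin{lem}\label{rigid}
Exactly one irreducible constituent $\sigma$ of $L^2_{\rm cusp}$ has a subquotient of $\wI_p$ as its component at every prime $p$. Its finite part is $\sigma_\f=\otimes'_p\sigma_p$. Its archimedean component $\sigma_\infty$ is antiholomorphic if and only if $\ve(\frac12,\pi)=(-1)^{|\Sigma_0|}$.
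\end{lem}

\begin{proof}
By (1), such a constituent lies in the packet of $\pi$. By (1) and (2), its finite part is $\sigma_\f$. The sign condition then holds for exactly one choice of $\sigma_\infty$.
\end{proof}

If $\sigma_\infty$ is antiholomorphic, let $\ell$ span the continuous $\overline\psi$-Whittaker functionals on its smooth vectors. Otherwise there is no such functional, and we put $\ell=0$. Let $g_{\varphi\otimes v}\in\sigma$ be the cusp form corresponding to $\varphi\in\sigma_\f$ and a smooth vector $v\in\sigma_\infty$. By the uniqueness of Whittaker models, for each $t\in\Q_{<0}$ there is $c_t\in\C$ such that
\begin{equation}\label{ct}
\int_{\Q\bs\A}g_{\varphi\otimes v}(x_\beta(b)h)\overline{\psi(tb)}\,db=c_t\,\lambda_t(h_\f\varphi)\,\ell(a_th_\infty v).
\end{equation}
We put $c_t=0$ if $\ell=0$ or if $\lambda_t$ vanishes on $\sigma_\f$.

Suppose that $\sigma_\infty$ is antiholomorphic and that $v$ has extreme weight. Then $\ell(a_th_\infty v)$ is the classical Whittaker function of weight $k+\frac12$ and index $t$, up to a constant independent of $t$. So the $c_t$ are the coefficients of \cite[Section 9]{KY}, where $\sigma_\infty$ is taken to be antiholomorphic.

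\section{Proof of Theorem \ref{main}}\label{Pf}

We first show that there is a constant $C$ with
\begin{equation}\label{base}
C_{w(t)}=C\,c_t\qquad\text{for all }t\in\Q_{<0}.
\end{equation}
If all the $C_{w(t)}$ vanish, take $C=0$. Otherwise, Proposition \ref{global} and $B(1)\neq0$ show that $\varphi\mapsto\cF_\varphi$ is a non-zero $\wSL(\A_\f)$-equivariant map from $\tau$ to $L^2_{\rm cusp}$.

Let $\rho$ be an irreducible constituent of $L^2_{\rm cusp}$ onto which the image projects non-trivially. For every $p$, the component $\rho_p$ is a quotient of $\tau_p\subset\wI_p$. By Lemma \ref{rigid}, $\rho=\sigma$, so the image lies in $\sigma$. Also $\tau_p$ has $\sigma_p$ as a quotient, and this forces $\tau_p=\sigma_p$ by (1) and (2) of Section \ref{Sh}. Thus $\tau=\sigma_\f$. By Schur's lemma there is one smooth vector $v\in\sigma_\infty$ such that $\cF_\varphi=g_{\varphi\otimes v}$ for all $\varphi\in\sigma_\f$. Comparing the $t$-th Fourier coefficients at $h=a_t^{-1}$, we find
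$$C_{w(t)}\,\lambda_t(\varphi)\,B(1)=c_t\,\lambda_t(\varphi)\,\ell(v).$$
Put $C=\ell(v)/B(1)$. If $\lambda_t$ is non-zero on $\sigma_\f$, this gives \eqref{base}. If it is zero, then $c_t=0$ by convention and $C_{w(t)}=0$ by Proposition \ref{global}. So \eqref{base} holds for all $t$.

Now let $w$ be as in \eqref{red}. Let $m_S\in T(\Q)$ satisfy $\alpha(m_S)=S$ and $\beta(m_S)=S^{-1}$. Then $\det m_S=S>0$ and $w=w(tS)\cdot m_Sm$. By \eqref{trC} and \eqref{base},
$$C_w=C\,\sgn(\det m)^k\mu_\f(\det m)^{-1}\mu_\f(S)^{-1}c_{tS}.$$

Finally, the constant term of $F$ along $Z_U$ is $F_{(0,0)}=\sum_{a_4=0}F_w$. It is non-zero if and only if $C_w\ne0$ for some $w$ with $a_4=0$. These $w$ are of the form \eqref{red}, and they include all the $w(t)$. So the constant term is non-zero if and only if $Cc_t\ne0$ for some $t$. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{maincor}]
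In case (1), $\sigma_\infty$ is holomorphic by Lemma \ref{rigid}, so $c_t=0$ for all $t<0$. In case (2), $w$ lies in the orbit of $w(-1)$, so $C_w$ is a non-zero multiple of $Cc_{-1}$. If $\ve(\frac12,\pi)=-1$, then $c_{-1}$ and $L(k,f)$ both vanish. Otherwise $\sigma=\otimes'_v\sigma_v^+$, and this representation has a non-zero $\overline\psi$-Fourier coefficient if and only if $L(k,f)\ne0$ \cite{Wal80,Wal91}. The claim now follows from the last assertion of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLS} P.~Baki\'c, A.~Horawa, S.~D.~Li-Huerta and N.~Sweeting, \emph{Gross's conjecture: the dihedral case}, arXiv:2510.03476.

\bibitem{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem{GGS} W.~T.~Gan, B.~Gross and G.~Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. 115 (2002), 105--169.

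\bibitem{GG} W.~T.~Gan and N.~Gurevich, \emph{CAP representations of $G_2$ and the spin $L$-function of $PGSp_6$}, Israel J. Math. 170 (2009), 1--52.

\bibitem{GI} W.~T.~Gan and A.~Ichino, \emph{The Shimura--Waldspurger correspondence for $\mathrm{Mp}_{2n}$}, Ann. of Math. 188 (2018), 965--1016.

\bibitem{Ik} T.~Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. 154 (2001), 641--681.

\bibitem{IY} T.~Ikeda and S.~Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Siegel cusp forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1121--1181.

\bibitem{JR} D.~Jiang and S.~Rallis, \emph{Fourier coefficients of Eisenstein series of the exceptional group of type $G_2$}, Pacific J. Math. 181 (1997), 281--314.

\bibitem{Ka} M.~Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979), 1303--1325.

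\bibitem{KY} H.~H.~Kim and T.~Yamauchi, \emph{On the Fourier expansion of Gan--Gurevich lifts on the exceptional group of type $G_2$}, arXiv:2411.16953.

\bibitem{PoFE} A.~Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. 169 (2020), 1209--1280.

\bibitem{Po-exc} A.~Pollack, \emph{Exceptional theta functions and arithmeticity of modular forms on $G_2$}, arXiv:2211.05280.

\bibitem{Po-comp} A.~Pollack, \emph{Computation of Fourier coefficients of automorphic forms of type $G_2$}, arXiv:2401.02922.

\bibitem{Po-aut} A.~Pollack, \emph{Automatic convergence and arithmeticity of modular forms on exceptional groups}, arXiv:2408.09519.

\bibitem{Sa} G.~Savin, appendix to A.~Pollack, \emph{Modular forms on indefinite orthogonal groups of rank three}, J. Number Theory 238 (2022), 611--675.

\bibitem{Wal80} J.-L.~Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

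\bibitem{Wal91} J.-L.~Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\bibitem{Wa} N.~Wallach, \emph{Generalized Whittaker vectors for holomorphic and quaternionic representations}, Comment. Math. Helv. 78 (2003), 266--307.

\bibitem{Xi} W.~Xiong, \emph{On certain Fourier coefficients of Eisenstein series on $G_2$}, Pacific J. Math. 289 (2017), 235--255.

\end{thebibliography}

\end{document}
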